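\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem~\ref{t:main}}
\newtheorem*{introB}{Theorem~\ref{t:J}}
\newtheorem*{introC}{Theorem~\ref{t:one}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
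\DeclareMathOperator{\tot}{tot}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tev}{\widetilde{ev}}
\newcommand{\tD}{\tilde\Delta}

\title{Big quantum Serre duality without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}: Let $Z$ be the zero locus of a transverse section of a vector bundle $E$ on a smooth projective orbifold. Heath and Shoemaker identified the ambient two-pointed genus-zero $0+$-stable quasimap invariants of $Z$ with those of $E^\vee$. We extend their theorem to every point of the big parameter space of $E^\vee$, to every stability parameter including Gromov--Witten theory, and to the whole Chen--Ruan cohomology of $Z$. The only hypothesis is that the evaluation maps for $E^\vee$ are proper, which holds when $E$ is semi-positive. We also prove a duality in genus one. Examples show that the hypothesis cannot be dropped, and that no identity of the same form holds in genus $g$ with $k$ insertions if $2g-2+k>0$.

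\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth proper Deligne--Mumford stack with projective coarse space, let $E\to X$ be a vector bundle of rank $r$, and let $Z$ be the zero locus of a transverse section $s$. Quantum Serre duality compares curve counts on $Z$ with curve counts on the total space $E^\vee$. The genus-zero theory of $E^\vee$ is defined without equivariant parameters when its evaluation maps are proper. We prove the duality under this hypothesis alone.

\subsection{History}

The duality goes back to Givental \cite{Giv}. Coates--Givental \cite{CG} and Tseng \cite{Ts} proved it as a relation between two equivariant twisted theories of $X$. When $E$ is convex, one of these theories computes the ambient invariants of $Z$. In that case Iritani--Mann--Mignon \cite{IMM} and Shoemaker \cite{Sh1} identified the ambient quantum $D$-module of $Z$ with a part of the quantum $D$-module of $E^\vee$. On an orbifold, however, a convex bundle must be pulled back from the coarse space, and quantum Lefschetz can fail for positive line bundles \cite{CGIJJM}; see also \cite{SW}.

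Heath and Shoemaker \cite{HS} removed convexity for GIT quotients by working with $0+$-stable quasimaps. Their main result \cite[Theorem~6.9]{HS} compares the fundamental solutions of the two quantum differential equations:
\begin{equation}\label{e:HS}
L^{Z,0+}(\boldsymbol 0,z)\circ\tD=\tD\circ L^{E^\vee,0+}(\boldsymbol 0,z)^\sharp .
\end{equation}
Here and below, $\sharp$ is the substitution $q^\beta\mapsto e^{\pi i\beta(\det\cE)}q^\beta$, where $\cE$ is the extension of $E$ to the stack quotient. The map $\tD$ goes from the cohomology of compact type of $E^\vee$ to the ambient cohomology of $Z$, on which the Poincar\'e pairing is assumed nondegenerate. The identity is confined to the parameter $\bt=\boldsymbol 0$. If $E^\vee$ is also a GIT quotient, wall-crossing turns it into a Gromov--Witten statement at one point of the descendant parameter space \cite[Corollary~6.12]{HS}.

For quotients of vector spaces, Shoemaker \cite{Sh2} later allowed additional light markings. That result still concerns $0+$-stability and classes of compact type, and the light insertions do not include twisted sectors. In another direction, Wang \cite{Wa1,Wa2} and Janda--Sultani--Zhou \cite{JSZ} constructed points on the Lagrangian cone of $Z$ for split non-convex bundles.

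\subsection{The state space}

The section $s$ defines a function $w$ on $E^\vee$ which is linear on the fibers. We work with the state space
\[
H^*_{\CR}(E^\vee,w):=H^*(IE^\vee,\{\operatorname{Re}w>0\})
\]
familiar from gauged linear sigma models \cite{FJR}. The map $\tD$ lifts to an isomorphism from this space to all of $H^*_{\CR}(Z)$ (Lemma~\ref{l:state}). Since $w$ is constant on connected compact curves, the \emph{ordinary} virtual classes of $E^\vee$ define an action of $L^{E^\vee,\varepsilon}(\bt,z)$ on it.

\subsection{Results}

Fix a stability parameter $\varepsilon$. For $\varepsilon=\infty$, which is Gromov--Witten theory, no GIT presentation is needed. Assume that the genus-zero evaluation maps for $E^\vee$ are proper. This is so if $\cE$ is a sum of semi-positive line bundles, or if $\varepsilon=\infty$ and $E$ is any nef bundle.

\begin{introA}
There is a unique formal change of variables $f\colon H^*_{\CR}(E^\vee)\to H^*_{\CR}(Z)$, vanishing at $q=\bt=0$, such that
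\[
L^{Z,\varepsilon}(f(\bt),z)\circ\tD=\tD\circ L^{E^\vee,\varepsilon}(\bt,z)^\sharp
\]
as maps from $H^*_{\CR}(E^\vee,w)$ to $H^*_{\CR}(Z)$.
\end{introA}

Thus $\tD$ identifies the big Dubrovin connection of $E^\vee$ with the pullback of that of $Z$. The parameter $\bt$ ranges over all sectors, and non-ambient classes of $Z$ are included. Nothing is assumed about the ambient pairing. In Gromov--Witten theory $f$ is an explicit two-point function of $E^\vee$, as in the convex case. For $\varepsilon=0+$ one has $f(\boldsymbol 0)=\boldsymbol 0$, and \eqref{e:HS} follows (Remark~\ref{r:HS}).

The map $f$ is the value at $\lambda=0$ of a series $f(\bt,\lambda)$ with coefficients polynomial in $\lambda$. Let $\C^*$ act on the fibers of $E^\vee$ with weight $-\lambda$. The next identity computes $f(\bt,\lambda)$ recursively. In it, $j$ is the inclusion of $Z$, and $\zeta$ and $\bc(\lambda)$ are the explicit factors \eqref{e:factors}, both equal to $1$ if $X$ is a variety.

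\begin{introB}
We have $J^{Z,\varepsilon}(f(\bt,\lambda),\lambda)=j^*\big(\bc(\lambda)\,\zeta\, J^{E^\vee,\varepsilon}_\lambda(\bt,\lambda)^\sharp\big)$.
\end{introB}

Put $h=\partial_\lambda f|_{\lambda=0}$. Write $\cF_1$ for the primary genus-one potential, $\bullet$ for the quantum product, and $M_\lambda$ for the operator of equivariant genus-zero two-point invariants.

\begin{introC}
Let $\beta$ be a class for which the genus-one moduli spaces of $E^\vee$ are proper. Then $q^\beta$ has the same coefficient in
\[
\cF_1^{Z,\varepsilon}(f(\bt))-\frac1{24}\str\big(h(\bt)\bullet^{Z,\varepsilon}_{f(\bt)}\big)
\quad\text{and}\quad
\Big(\cF_1^{E^\vee,\varepsilon}(\bt)-\frac1{24}\,\partial_\lambda\str M_\lambda^{E^\vee,\varepsilon}(\bt)\big|_{\lambda=0}\Big)^\sharp .
\]
\end{introC}

In Gromov--Witten theory this applies to every $\beta\ne0$ when $E$ is ample. The closest earlier results in genus one are the quasimap computation of Kim--Lho \cite{KLho} and the local-relative correspondence of Bousseau--Fan--Guo--Wu \cite{BFGW}. The latter relates the theories of a nef divisor $Z$ and of $\cO_X(-Z)$, in every genus, through relative invariants of $(X,Z)$.

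\subsection{Rational tails}

The proof of \eqref{e:HS} in \cite{HS} applies Serre duality to a trivialization $\eta$ of $\omega_C(x_1+x_2)$. On a general genus-zero curve the section $\eta$ still exists, but it vanishes on rational tails. We show that the theory of $E^\vee$ counts maps $u$ to $X$ with $\eta\cdot u^*s=0$. We then multiply $\eta$ by a scalar tending to infinity. In the limit the curve breaks into a curve in $Z$ and a collection of tails, and the tails sum to the change of variables $f$.

The degeneration uses the scaled curves of Nguyen--Woodward--Ziltener \cite{NWZ} and Woodward \cite{Wo}, and is modeled on their treatment of the quantum Kirwan map. The new step is to put the scaling into the equation for $Z$. This was suggested by $p$-fields \cite{CL} and mixed-spin-$P$ fields \cite{CLLL}; compare also \cite{OT}. The resulting moduli space is proper and quasi-smooth, so no cosection is needed.

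\subsection{The range of the duality}

One would like to drop the hypothesis on $E$, and to allow any genus $g$ and any number $k$ of insertions matched by $\tD$. Both extensions are false (\S\ref{s:sharp}). For a $(-2)$-curve on a K3 surface the duality fails, although the equivariant fundamental solution of $E^\vee$ has a non-equivariant limit. For each $(g,k)$ with $2g-2+k>0$ it fails for an ample line bundle. Theorems~\ref{t:main} and~\ref{t:one} treat the two cases with $2g-2+k=0$. The map $f$ is not surjective in general, but by uniqueness no other parameter of $Z$ can occur in Theorem~\ref{t:main}.

\section{Preliminaries}

This section fixes conventions, lists the facts about virtual classes that we use, and introduces the hypothesis on $E$.

\subsection{Targets}

We work over $\C$ in either of two settings.
\begin{itemize}
\item $X$ is a smooth proper Deligne--Mumford stack with projective coarse space, $\fX=X$, and $\varepsilon=\infty$. A stable quasimap is then a twisted stable map. Degrees are measured by an ample line bundle.
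\item $X=[W^{ss}(\theta)/G]$ is proper and $\fX=[W/G]$. Here $G$ is reductive, $W$ is an affine local complete intersection, and $W^{ss}(\theta)=W^s(\theta)$ is smooth. Any $\varepsilon\in\{0+\}\cup\Q_{>0}\cup\{\infty\}$ is allowed. Degrees are measured by $\theta$.
\end{itemize}
Let $\cE$ be a vector bundle of rank $r$ on $\fX$, with restriction $E$ to $X$. Let $s$ be a regular section of $\cE$ which is transverse to zero over $X$. Its zero loci are $Z\subset\mathfrak Z$.

From now on $\varepsilon$ is omitted from the notation. The stack $Q_{g,n}(X,\beta)$ of stable quasimaps $u\colon C\to\fX$ of class $\beta\in\Hom(\Pic\fX,\Q)$ is proper and Deligne--Mumford \cite{AV,CCK}. Markings are gerbes, without chosen sections, and $\psi$-classes come from the coarse curve. Quasimaps to $Z$ are indexed by their class in $\fX$. As in \cite[\S5]{HS}, the stack $Q_{g,n}(E^\vee,\beta)$ parametrizes stable quasimaps to $X$ together with a section of $u^*\cE^\vee$. Universal curves are denoted by $\pi$.

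\subsection{Orbifold cohomology}

Coefficients are complex, and $H_*$ is Borel--Moore homology. We identify $H^*_{\CR}(X)=H^*(IX)$ with the cohomology of the rigidified inertia stack $\bar IX$ by pullback. Let $\iota$ be the inversion and let $m$ be the locally constant function giving the order of the automorphism. For an evaluation map $ev$ to $\bar IX$, put $\tev_*=m\,\iota_*ev_*$. This is adjoint to $ev^*$ for the pairing $\langle\alpha,\alpha'\rangle^X=\int_{IX}\alpha\cup\iota^*\alpha'$.

On a component $X_\nu$ of $IX$, let $E_{\nu,\vartheta}$ be the eigenbundle of $E$ with eigenvalue $e^{2\pi i\vartheta}$, for $0\le\vartheta<1$. Put $E_\nu=E_{\nu,0}$ and $\age_\nu(E)=\sum\vartheta\rank E_{\nu,\vartheta}$, so that
\begin{equation}\label{e:ages}
\age_\nu(E)+\age_\nu(E^\vee)=r-\rank E_\nu .
\end{equation}
Over $X_\nu$, the stack $IZ$ is the transverse zero locus of $s\in\Gamma(E_\nu)$, and $IE^\vee$ is the total space of $E_\nu^\vee$. We write $j\colon IZ\to IX$, $i\colon IX\to IE^\vee$ and $p\colon IE^\vee\to IX$ for the natural maps, and identify $H^*_{\CR}(E^\vee)$ with $H^*_{\CR}(X)$ by $p^*$.

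Let $\C_\lambda$ be the standard representation of $\C^*$, with first Chern class $\lambda$. Define classes on $IX$ by
\begin{equation}\label{e:factors}
\zeta|_{X_\nu}=e^{-\pi i\age_\nu(E^\vee)},\qquad
\bc(\lambda)|_{X_\nu}=\prod_{0<\vartheta<1}e\big(E_{\nu,\vartheta}\otimes\C_{(1-\vartheta)\lambda}\big),
\end{equation}
where the tensor product means that each Chern root is shifted by $(1-\vartheta)\lambda$. They act by the ordinary cup product.

A continuous section $\sigma$ of a complex vector bundle $V$ has a localized Euler class $e(V,\sigma)$ with support in any closed set $A\supset\sigma^{-1}(0)$. It is unchanged by homotopies of $\sigma$ whose zeros stay in $A$. Capping with it gives classes in $H_*(A)$.

\subsection{Virtual classes}\label{s:virtual}

We use the following standard facts, also in their equivariant form.

\begin{enumerate}
\item[(V1)] Stacks of maps, or of sections, from families of twisted curves to the targets considered here have derived enhancements \cite[Theorem~5.1.1]{HLP}. The relative tangent complex is $R\pi_*$ of the pulled back tangent complex of the target. If it has no cohomology in degrees $\geq2$, the derived stack is quasi-smooth over the base and gives a relative perfect obstruction theory \cite{STV}. The usual virtual classes of quasimap spaces arise in this way.
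\item[(V2)] A relative perfect obstruction theory defines a virtual pullback of cycles on the base. It commutes with finite pushforward and with Gysin maps, and is compatible with composition \cite[Theorems~4.1, 4.3, 4.8]{Man}.
\item[(V3)] The stack of twisted curves is smooth, and is flat over the stack of prestable curves. At a node of order $m$ the coarse smoothing parameter is the $m$th power of the twisted one \cite{Ols}. Maps from twisted curves glued at a node form the fiber product, over the rigidified inertia stack, of the spaces of maps from the two pieces \cite[\S5]{AGV}.
\end{enumerate}

\subsection{Generating functions}

We label the markings of $Q_{g,k+n}$ by $x_1,\dots,x_k,y_1,\dots,y_n$. The symbols $ev_i$ and $\psi_i$ refer to $x_i$. Let $\bt$ be the general even element of $H^*_{\CR}(X)$, with odd coordinates for odd classes, and abbreviate $\bt^n=\prod_jev_{y_j}^*\bt$. Define
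\begin{align*}
\langle\!\langle\alpha_1\psi^{a_1},\dots,\alpha_k\psi^{a_k}\rangle\!\rangle^X_g(\bt)&=\sum_{n,\beta}\frac{q^\beta}{n!}\int_{[Q_{g,k+n}(X,\beta)]^{\vir}}\bt^n\prod_iev_i^*(\alpha_i)\psi_i^{a_i},\\
L^X(\bt,z)\alpha&=\alpha+\sum_{n,\beta}\frac{q^\beta}{n!}\,\tev_{2*}\Big(\frac{\bt^n\,ev_1^*\alpha}{-z-\psi_1}\cap[Q_{0,2+n}(X,\beta)]^{\vir}\Big),\\
J^X(\bt,z)&=z+\bt+\sum_{n,\beta}\frac{q^\beta}{n!}\,\tev_{1*}\Big(\frac{\bt^n}{z-\psi_1}\cap[Q_{0,1+n}(X,\beta)]^{\vir}\Big).
\end{align*}
These are formal series in $q$ and $\bt$. Sums run over the stable range, so for $\varepsilon\neq\infty$ our $J$ omits the unstable terms of positive degree.

Put $\cF_1^X=\langle\!\langle\ \rangle\!\rangle_1^X$, and define $M^X$ by $L^X=1-z^{-1}M^X(\bt)+O(z^{-2})$. The quantum product and the Dubrovin connection are
\[
\alpha\bullet^X_\bt\gamma=\partial_\alpha M^X(\bt)\gamma,\qquad \nabla^X_\alpha=\partial_\alpha+z^{-1}\alpha\bullet^X_\bt .
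\]
The same definitions apply to $Z$. Those of $L$, $M$ and $J$ apply to $E^\vee$ when its evaluation maps are proper. A subscript $\lambda$ refers to the equivariant theory of $E^\vee\otimes\C_{-\lambda}$.

\subsection{Weak concavity}

The following is the condition of \cite[\S3.3]{HS}, imposed for any number of markings.

\begin{definition}
The bundle $\cE^\vee$ is \emph{weakly concave} if $H^0(C,u^*\cE^\vee(-x))=0$ for every stable genus-zero quasimap $(C,u)$ and every marking $x$ of $C$.
\end{definition}

For a marking $x_i$ put $E_i=\pi_*(u^*\cE|_{x_i})$. This is the pullback of the bundles $E_\nu$ by $ev_i$, and $s$ induces a section $s_i$ of it. Put $K_i=\pi_*(u^*\cE\otimes\omega_\pi(x_i))$, and let $\partial\colon E_i^\vee\to K_i^\vee$ be the transpose of $-\res_{x_i}$.

\begin{lemma}\label{l:concave}\
\begin{enumerate}
\item The bundle $\cE^\vee$ is weakly concave if $\cE$ is a sum of line bundles of nonnegative degree on all quasimaps, or if $\varepsilon=\infty$ and $E$ is nef.
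\item Suppose $\cE^\vee$ is weakly concave. In genus zero $K_i$ is a vector bundle, and $Q_{0,n}(E^\vee,\beta)$, with its virtual class, is the zero locus of the section $\partial$ of $K_i^\vee$ on $\tot(E_i^\vee)$. Where $\iota\circ ev_i$ maps to the sector $\nu$ and the other markings map to sectors $\nu_j$,
\begin{equation}\label{e:rank}
\rank K_i=\beta(\det\cE)-\age_\nu(E^\vee)+\sum_j\age_{\nu_j}(E^\vee).
\end{equation}
\item Weak concavity is equivalent to properness of all the genus-zero evaluation maps for $E^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a component of $C$, a nonzero section of $u^*\cE^\vee$ with a zero generates a line subbundle of positive degree. The hypothesis excludes this. So a section vanishing at $x$ vanishes on the component of $x$, then on the adjacent components, and so on.

(2) By weak concavity and Serre duality, $R\pi_*u^*\cE^\vee(-x_i)$ is the vector bundle $K_i^\vee$ in degree one. Restriction to $x_i$ then gives $R\pi_*u^*\cE^\vee\simeq[E_i^\vee\to K_i^\vee]$, and the differential is $\partial$ up to sign. The rank of $K_i$ is $\rank E_\nu-\chi(u^*\cE^\vee)$. Orbifold Riemann--Roch and \eqref{e:ages} give \eqref{e:rank}.

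(3) The map $\tot(E_i^\vee)\to\bar IE^\vee$ is a base change of the proper map $ev_i$, so (2) gives one direction. Conversely, the vector space $H^0(C,u^*\cE^\vee(-x_i))$ maps finitely to a fiber of $ev_i$. It is zero if that fiber is proper.
\end{proof}

Except in Example~\ref{x:K3}, we assume from now on that $\cE^\vee$ is weakly concave.

\section{Scaled curves}

In this section we compactify the space of curves with a differential and compute the divisor on which the differential is infinite. The construction is a weighted variant of those in \cite{NWZ,Wo}, and we prove what we need directly. Curves in this section have no orbifold structure.

\subsection{Source curves}

We treat three cases together:
\[
(g,k,D)=(0,1,2x_1),\qquad(0,2,x_1+x_2),\qquad(1,0,0).
\]
Let $\fM=\fM_{g,k+n,d}$ be the stack of prestable curves with markings $x_i,y_j$ and weights $d_v\geq0$ on the components, of total weight $d$. Weights lie in a fixed discrete subgroup of $\Q$ containing the degrees of all quasimaps. We require $\deg\omega_{\log}|_v+\varepsilon d_v>0$ for every component $v$, with the usual meaning for $\varepsilon=0+$ and $\infty$. This stack is of finite type and \'etale over the stack of prestable curves (compare \cite{Cos}). In particular it is smooth, and smooth curves are dense in it.

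The \emph{core} of $C$ is the smallest connected subcurve of genus $g$ containing all the $x_i$. A node is \emph{outer} if it is not a node of the core. Each outer node cuts off a rational tail. In all three cases $H^0(C,\omega_C(D))$ is one-dimensional. A nonzero element trivializes $\omega_{\mathrm{core}}(D)$ and vanishes on the tails. Hence
\[
\Lambda:=\pi_*\omega_\pi(D)
\]
is a line bundle on $\fM$. For $k=1$ it is the tangent line at $x_1$. For $k=2$ it is trivialized by the residue at $x_1$. For $k=0$ it is the Hodge bundle.

Consider a versal deformation of $C$, with smoothing parameters $\rho_e$ at the outer nodes $e$. For a component $v$, let $\rho_v$ be the product of the $\rho_e$ over the nodes separating $v$ from the core. Let $\eta$ be a local generator of $\Lambda$, regarded as a meromorphic section of $\omega_{\log}$.

\begin{lemma}\label{l:eta}
Up to units, $\eta$ has the following local forms.
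\begin{itemize}
\item $\eta=\rho_vx$ at an outer node $xx'=\rho_e$, where $x$ is the coordinate on the branch $v$ nearer to the core.
\item $\eta=\rho_vx$ at a marking $y_j=\{x=0\}$ on $v$.
\item $\eta=1/x$ at $x_1=\{x=0\}$, if $k=1$.
\item $\eta=\rho_v$ at every other point of a component $v$.
\end{itemize}
\end{lemma}

\begin{proof}
The total space is smooth, so it suffices to find the divisor of $\eta$. Its horizontal part is $\sum y_j$, minus $x_1$ if $k=1$. Its vertical part is supported on the divisors $T_e$ swept out by the tail cut off by $e$. On the core of a curve whose only node is $e$, the section $\eta$ of $\omega_{\log}$ has a simple zero at $e$. Since $T_e=\{x=0\}$ there, $T_e$ has multiplicity one.
\end{proof}

\subsection{The compactification}

A \emph{scaling} on a curve is a section $\delta$ of the projective completion $\CP(\omega_{\log}\oplus\cO)$ of $\omega_{\log}$. Let $P$ be this $\CP^1$-bundle on the universal curve over $\fM$. Let $\fK\to\fM$ be the stack of $(k+n)$-pointed genus $g$ stable maps to the fibers of $P\to\fM$. Its connected components are proper over $\fM$. Put $\overline\Lambda=\CP(\Lambda\oplus\cO)$.

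\begin{definition}
Let $\fS=\fS_{g,k,n,d}$ be the reduced closure in $\fK\times_\fM\overline\Lambda$ of the locus of pairs $(\operatorname{graph}\delta,\delta)$, where $C$ is smooth and $0\ne\delta\in H^0(C,\omega_C(D))$. Let $\fS_0$ and $\fS_\infty$ be the Cartier divisors pulled back from the zero and infinity sections of $\overline\Lambda$.

In the unstable case $(g,k,n,d)=(0,1,1,0)$, let $\fS$ be a point carrying the scaled curve $(\CP^1,x_1=\infty,y_1=0,\delta=dx)$. We call this curve the \emph{trivial tail}.
\end{definition}

The stack $\fS$ is proper over $\fM$, and $\C^*$ acts on it by rescaling $\delta$. On the trivial tail, $\C^*$ acts by rotating the curve. A point of $\fS$ gives a stable map $\tilde C\to P$ and a contraction $\tilde C\to C$. A \emph{bridge} is a component of $\tilde C$ with two special points which maps isomorphically to a fiber of $P\to C$. We shall see that only bridges are contracted. Thus $\omega_{\log}$ pulls back to $\omega_{\log}$, and the stable map is a scaling $\delta$ on $\tilde C$.

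\begin{proposition}\label{p:shape}\
\begin{enumerate}
\item The map $\fS\to\overline\Lambda$ is an isomorphism over $\Lambda$. There $\tilde C=C$ and $\delta$ is the tautological differential, with one exception: for $k=1$, over the zero section, $x_1$ lies on a bridge attached to $C$. The polar divisor of $\delta$ in this family is $x_1$ if $k=1$, and is empty otherwise.
\item At a point of $\fS_\infty$, the curve $\tilde C$ is obtained by inserting bridges at some outer nodes and some of the $y_j$. The components with $\delta\equiv\infty$ form a connected curve $C_0$ which contains the core and none of the $y_j$. On each component attached to $C_0$, the scaling is a nonzero differential whose only pole is a double pole at the attaching node. On the remaining components $\delta\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $k\neq1$, the graph of the tautological differential is a family of stable maps over $\Lambda$. For $k=1$ the differential is $c/x$ near $x_1$, where $c$ is a fiber coordinate on $\Lambda$, and we first blow up $c=x=0$. These stable maps have no automorphisms. They define a closed immersion $\Lambda\to\fK\times_\fM\Lambda$, whose image is the required closure.

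(2) The point is the limit of a family over a discrete valuation ring with smooth generic fiber and $\delta=\eta/\tau$, where $0<\val\tau<\infty$. By Lemma~\ref{l:eta}, the limit of $\delta$ on a component $v$ is infinite, finite and nonzero, or zero, according as $\val\rho_v$ is less than, equal to, or greater than $\val\tau$.

The map to $P$ is regular away from the outer nodes and the $y_j$. At an outer node,
\[
\delta=\frac{\rho_vx}{\tau}=\frac{\rho_v\rho_e}{\tau x'}
\]
up to a unit. This is a regular map to $\CP^1$ unless $\val\rho_v<\val\tau<\val(\rho_v\rho_e)$. At a marking $y_j$ it is regular unless $\val\rho_v<\val\tau$. In these two cases blow up the ideal $(x,\tau/\rho_v)$. This inserts one reduced rational component, on which $\delta$ is a coordinate. The resulting map to $P$ is stable, so it is the limit.

On a component where $\delta$ is finite and nonzero, the local forms show that $\delta$, as a section of $\omega_{\log}$, has a simple pole at the node facing the core and simple zeros at the other special points. This is the stated description.
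\end{proof}

\subsection{The divisor at infinity}

Let $\Gamma$ consist of an integer $l\ge0$, an ordered decomposition $\{1,\dots,n\}=A_1\sqcup\dots\sqcup A_l$ into possibly empty sets, and weights $d_0+\dots+d_l=d$. Put
\[
\fD_\Gamma=\fM_{g,k+l,d_0}\times\prod_{i=1}^l\fS_{0,1,|A_i|,d_i}.
\]
Give the curve from the first factor the scaling $\infty$. Attach the $i$th tail, along its marking $x_1$, to the $i$th extra marking of that curve. The scalings glue because $\delta(x_1)=\infty$ on every tail. We obtain a morphism $\gl_\Gamma$ from $\fD_\Gamma$ to the fiber of $\fK\times_\fM\overline\Lambda$ at infinity. It is representable and quasi-finite. It is proper because $\fD_\Gamma$ is proper over $\fM$. Hence it is finite.

\begin{proposition}\label{p:boundary}
We have an equality of cycles $[\fS_\infty]=\sum_\Gamma\frac1{l!}\gl_{\Gamma*}[\fD_\Gamma]$.
\end{proposition}

\begin{proof}
The divisor $\fS_\infty$ has pure dimension $\dim\fM$. Consider its points at which $\tilde C$ has $\kappa$ nodes and $l$ components attached to $C_0$, of which $l''$ are bridges. The curve $C$ has $\kappa-l''$ nodes. Given $C$ and the combinatorial type, the point is determined by $l-l''$ scalars, by Proposition~\ref{p:shape}. This locus therefore has dimension at most $\dim\fM-\kappa+l$. Since $\kappa\geq l$, each generic point of $\fS_\infty$ has $\kappa=l$. That is, $C_0$ and the $l$ tails are smooth.

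Let $o$ be any scaled curve of this kind. Its contraction $C$ has $l'=l-l''$ nodes. Take a smooth chart $U$ of $\fM$ at $C$, with smoothing parameters $\rho_1,\dots,\rho_{l'}$, and put
\[
U'=\{\rho_i=\tau\mu_i\text{ for all }i\}\subset U\times\mathbb A^1_\tau\times(\C^*)^{l'}.
\]
This is smooth, and $\tau=0$ is a smooth divisor in it. By Lemma~\ref{l:eta}, $\eta/\tau$ becomes a family of stable maps over $U'$ after blowing up $x=\tau=0$ at the markings $y_j$ on the core. We get a morphism $U'\to\fS\times_\fM U$. At $\tau=0$ the scaling on the $i$th nontrivial tail is proportional to $\mu_i$, so the image contains $o$.

Conversely, evaluate $\delta$ along a section through a general point of that tail. This gives an invertible function near $o$ on $\fS\times_\fM U$, equal to a unit times $\rho_i/\tau$ where $\tau\ne0$. So the functions $\rho_i/\tau$ define a morphism from a neighborhood of $o$ to $U'$. The two morphisms are inverse where $\tau\ne0$. Both spaces are reduced and separated over $U$, so they are inverse near $o$.

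It follows that $\fS_\infty$ is generically reduced and that its components are the images of the $\fD_\Gamma$. Over a general point, the union of the $\fD_\Gamma$ parametrizes the $l!$ orderings of the tails.
\end{proof}

\section{Quantum Lefschetz}

In this section we couple the scaling to the equation $s=0$. The result is a quantum Lefschetz theorem in which convexity is replaced by weak concavity of $\cE^\vee$, at the cost of a change of variables.

Let $(g,k)$ be one of the three cases above and let $d$ be the degree of $\beta$. Put $Q=Q_{g,k+n}(X,\beta)$, and let $Q_Z\subset Q$ be the locus where $s_1,\dots,s_k$ vanish. When $g=1$ we consider only classes $\beta$ such that
\begin{equation}\label{e:g1}
H^0(C,u^*\cE^\vee)=0\quad\text{for all stable genus-one quasimaps of class }\beta .
\end{equation}
Equivalently, $Q_{1,n}(E^\vee,\beta)$ is proper for all $n$. The argument of Lemma~\ref{l:concave}(1) gives \eqref{e:g1} for all $\beta\neq0$ if $\cE$ is a sum of positive line bundles, or if $\varepsilon=\infty$ and $E$ is ample.

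\subsection{Scaled quasimaps}

Let $\fS^{tw}\to\fS$ be the stack of twisted curves $C$ with coarse curve $\tilde C$. By (V3) this morphism is flat and a local complete intersection. Let $\cS(X)\to\fS^{tw}$ be the stack of prestable quasimaps $u\colon C\to\fX$ of class $\beta$, with base points of length at most $1/\varepsilon$, whose degree on each component is its weight. Bridges have weight zero.

\begin{lemma}\label{l:proper}
The stack $\cS(X)$ is proper and Deligne--Mumford. In the stable range, contracting the bridges defines a morphism $\st\colon\cS(X)\to Q$. For the trivial tail, $\cS(X)=IX$ and is unobstructed.
\end{lemma}

\begin{proof}
A bridge has no base points and maps to a point of the coarse space of $X$. So the stabilization of twisted maps \cite[\S9]{AV} applies near it, and gives a morphism $\cS(X)\to Q\times_\fM\fS$. Over the target we have the twisted curve $C'$ coming from $Q$, and a contraction from $\tilde C$ to the coarse curve of $C'$. A lift to $\cS(X)$ is the same as a twisted stable map to $\tilde C\times C'$ whose coarse map is the graph of this contraction. Indeed, such a map is automatically an isomorphism onto $C'$ away from the bridges, because it is representable. The morphism from twisted stable maps to stable maps into the coarse space is proper and of Deligne--Mumford type \cite[Theorem~1.4.1]{AV}. This proves the lemma in the stable range.

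On the trivial tail, a map of degree zero is a composition $[\CP^1/\mu_m]\to B\mu_m\to X$ with the second arrow representable. These maps form $IX$, and $H^1(u^*T_X)=0$.
\end{proof}

The universal scaling is given by an equivariant line bundle quotient
\[
(a_0,b)\colon\cO\oplus(\omega_{\log}\otimes\C_\lambda)\longrightarrow N_0,\qquad\delta=a_0/b .
\]
We pull it back to the twisted curve, whose log canonical bundle is the pullback of the coarse one. The section $a_0$ vanishes along each $y_j$. It therefore defines an invariant section $a$ of
\[
N:=N_0\big(-\textstyle\sum_jy_j\big),
\]
where $y_j$ now denotes the marked gerbe.

\begin{definition}
Let $\cS=\cS_{g,k,n,\beta}$ be the closed substack of $\cS(X)$ defined by
\[
a\cdot u^*s=0\quad\text{in }H^0(C,u^*\cE\otimes N).
\]
Its derived structure is that of an open substack of the stack of sections, over $C$, of the derived zero locus of $a\boxtimes s$ in $C\times\fX$.
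\end{definition}

Where $a$ is invertible, this derived zero locus is $C\times\mathfrak Z$. In particular $ev_i$ maps to $\bar IZ$ wherever $\delta(x_i)\neq0$. This holds on all of $\cS$ if $k=1$, and away from $\fS_0$ if $k=2$.

\begin{proposition}\label{p:qsmooth}
The stack $\cS$ is quasi-smooth over $\fS^{tw}$, and hence over $\fS$.
\end{proposition}

\begin{proof}
At a point of $\cS$, the relative tangent complex is $R\Gamma(C,\mathbb F)$, where
\[
\mathbb F=\operatorname{Cone}\big(u^*\mathbb T_\fX\xrightarrow{\,a\,ds\,}u^*\cE\otimes N\big)[-1].
\]
The cohomology sheaves of $\mathbb F$ lie in degrees at most one. So the only group to examine is $H^2(C,\mathbb F)=H^1(C,\mathcal H^1\mathbb F)$, which is dual to $\Hom(\mathcal H^1\mathbb F,\omega_C)$. The map $u^*\cE\otimes N\to\mathcal H^1\mathbb F$ is surjective away from the base points, and $\omega_C$ is torsion free. An element of the dual is therefore determined by the induced section
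\[
\xi\in H^0(C,u^*\cE^\vee\otimes N^\vee\otimes\omega_C).
\]

If $a\not\equiv0$ on a component, its generic point maps to $Z$, where $ds$ is surjective. Then $\mathcal H^1\mathbb F$ is generically zero on that component, and $\xi$ vanishes on it.

Let $T$ be a connected component of the union of the remaining components. On $T$ the map $b$ is invertible, so $N^\vee\otimes\omega_C|_T\cong\cO_C(-\sum x_i)|_T$. Suppose $T\neq C$. By Proposition~\ref{p:shape}, $T$ is a rational tail containing no bridge and no $x_i$. With its attaching node as a marking, it is a stable quasimap. The section $\xi|_T$ of $u^*\cE^\vee$ vanishes at that node, so it is zero by weak concavity. If $T=C$, then $k\neq1$. In this case $\xi=0$ by weak concavity for $k=2$, and by \eqref{e:g1} for $k=0$.
\end{proof}

Let $[\cS]^{\vir}$, $[\cS_0]^{\vir}$ and $[\cS_\infty]^{\vir}$ be the equivariant virtual pullbacks of $[\fS]$, $[\fS_0]$ and $[\fS_\infty]$. On $\overline\Lambda$, the tautological rational section of $\Lambda\otimes\C_\lambda$ has a simple zero along the zero section and a simple pole at infinity. By (V2),
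\begin{equation}\label{e:relation}
[\cS_0]^{\vir}-[\cS_\infty]^{\vir}=(\lambda+c_1(\Lambda))\cap[\cS]^{\vir}.
\end{equation}

\subsection{The fiber at infinity}

\begin{definition}\label{d:F}
The \emph{tail series} is
\[
F(\bt,\lambda)=\sum_{n,\beta}\frac{q^\beta}{n!}\,\tev_{1*}\big(\bt^n\cap[\cS_{0,1,n,\beta}]^{\vir}\big),
\]
where the sum includes the trivial tail. Its coefficients lie in $H^*_{\CR}(Z)[\lambda]$, and it vanishes at $q=\bt=0$.
\end{definition}

The group $\C^*$ acts trivially on $Q$. Put $B(\lambda)=\st_*[\cS_\infty]^{\vir}\in H_*(Q_Z)[\lambda]$.

\begin{proposition}\label{p:infinity}
For $\alpha_1,\dots,\alpha_k\in H^*_{\CR}(Z)$,
\[
\sum_{n,\beta}\frac{q^\beta}{n!}\int_{B(\lambda)}\bt^n\prod_iev_i^*(\alpha_i)\psi_i^{a_i}
=\langle\!\langle\alpha_1\psi^{a_1},\dots,\alpha_k\psi^{a_k}\rangle\!\rangle_g^Z\big(F(\bt,\lambda)\big).
\]
The same holds with $c_1(\Lambda)$ inserted on both sides. For $g=1$ the assertion concerns the coefficients of those $q^\beta$ which satisfy \eqref{e:g1}.
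\end{proposition}

\begin{proof}
By Proposition~\ref{p:boundary} and (V2), we must compute the virtual pullback of each $[\fD_\Gamma]$. Fix the orders $m_1,\dots,m_l$ of the attaching nodes, and let $\tilde\rho_i$ be their twisted smoothing parameters. By (V3), the stack $\fD_\Gamma\times_\fS\fS^{tw}$ is locally given by $\tilde\rho_i^{m_i}=0$. Its fundamental cycle is thus $\prod m_i$ times that of the substack $\tilde\rho_i=0$, which parametrizes twisted curves glued along gerbes.

Over this substack, a section over $C$ is a collection of sections over $C_0$ and over the tails which agree on the attaching gerbes. Since $a$ is invertible on $C_0$, the section over $C_0$ is a stable quasimap to $Z$, and the agreement takes place in $\bar IZ$. So the base change of $\cS$ is, as a derived stack, the union of the fiber products
\[
Q_{g,k+l}(Z,\beta_0)\times_{(\bar IZ)^l}\prod_{i=1}^l\cS_{0,1,|A_i|,\beta_i},\qquad\beta_0+\dots+\beta_l=\beta,
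\]
where $\beta_i$ has degree $d_i$ and the tails map to $\bar IZ$ by $\iota\circ ev_1$. Let $\operatorname{diag}$ be the diagonal of the smooth stack $(\bar IZ)^l$. By (V2) again,
\[
[\cS_\infty]^{\vir}=\sum\frac{m_1\cdots m_l}{l!}\,\gl_*\operatorname{diag}^!\Big([Q_{g,k+l}(Z,\beta_0)]^{\vir}\times\prod_i[\cS_{0,1,|A_i|,\beta_i}]^{\vir}\Big).
\]

The classes $ev_i^*\alpha_i$, $\psi_i$ and $c_1(\Lambda)$ come from the first factor, on which $\C^*$ acts trivially. The factors $m_i$ are those in the definition of $\tev_*$. There are $n!/\prod|A_i|!$ decompositions with given sizes. Summing over the $i$th tail therefore inserts $F(\bt,\lambda)$ at the $i$th extra marking.
\end{proof}

\subsection{The finite fibers}

For $(g,k)=(0,2)$, let $\eta$ be the section of $\omega_\pi(x_1+x_2)$ with residues $1$ at $x_1$ and $-1$ at $x_2$. By weak concavity and Serre duality, $V=\pi_*(u^*\cE\otimes\omega_\pi(x_1+x_2))$ is a vector bundle on $Q$, and there is an exact sequence
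\begin{equation}\label{e:V}
0\longrightarrow K_2\longrightarrow V\xrightarrow{\ \res_{x_1}\ }E_1\longrightarrow0 .
\end{equation}
The section $\sigma=\eta\cdot u^*s$ of $V$ has residues $s_1$ and $-s_2$, so its zeros lie in $Q_Z$.

\begin{definition}
The \emph{$Z$-twisted virtual class} is $[Q]^{\vir}_Z=e(V,\sigma)\cap[Q]^{\vir}\in H_*(Q_Z)$.
\end{definition}

\begin{theorem}\label{t:lefschetz}\
\begin{enumerate}
\item For $(g,k)=(0,2)$ we have $B(0)=[Q]^{\vir}_Z$.
\item For $(g,k)=(1,0)$ we have
\[
B(\lambda)+(\lambda+c_1(\Lambda))\cap\st_*[\cS]^{\vir}=e\big(\pi_*(u^*\cE\otimes\omega_\pi)\otimes\C_\lambda\big)\cap[Q]^{\vir}.
\]
\item For $(g,k)=(0,1)$ we have, in the stable range,
\[
B(\lambda)+(\lambda-\psi_1)\cap\st_*[\cS]^{\vir}=(\iota\circ ev_1)^*\bc(\lambda)\;e(K_1\otimes\C_\lambda)\;e(E_1,s_1)\cap[Q]^{\vir}.
\]
The trivial tail contributes $j^*(\bc(\lambda)\bt)$ to $F(\bt,\lambda)$.
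\end{enumerate}
\end{theorem}

\begin{proof}
Let $k\ne1$. Over $\Lambda$ there are no bridges, $N=\omega_\pi(\sum x_i)\otimes\C_\lambda$, and $a=\delta$. The sheaf $R^1\pi_*(u^*\cE\otimes N)$ vanishes. So there $\cS$ is the derived zero locus of the section $\delta\cdot u^*s$ of a vector bundle on $Q\times_\fM\Lambda$. Restricting to $\delta=0$ and using \eqref{e:relation} gives (2).

For (1), forget the group action. We have $\overline\Lambda=\fM\times\CP^1$. The part of $\cS$ over $\CP^1\setminus\{0\}\cong\mathbb A^1$ maps properly to $Q_Z\times\mathbb A^1$. Hence the virtual classes of its fibers over $1$ and $\infty$ have the same image in $H_*(Q_Z)$. These images are $[Q]^{\vir}_Z$ and $B(0)$.

For (3), we have $c_1(\Lambda)=-\psi_1$, and by \eqref{e:relation} it suffices to compute $\st_*[\cS_0]^{\vir}$. Over $\fS_0$ the curve is a stable curve with a trivial tail inserted at $x_1$. Let $m$ be the order at $x_1$. As in Proposition~\ref{p:infinity}, the virtual class of $\cS(X)|_{\fS_0}$ is $m$ times that of $IX\times_{\bar IX}Q$. Since $IX\to\bar IX$ has degree $1/m$, it pushes forward to $[Q]^{\vir}$.

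By Proposition~\ref{p:shape}(1), the divisor of $b$ on the twisted curve is $mx_1$, and $a$ trivializes $N$ along it. Thus $V'=\pi_*(u^*\cE\otimes N)$ is a vector bundle, with no higher direct image, and there is an exact sequence
\[
0\longrightarrow K_1\otimes\C_\lambda\longrightarrow V'\longrightarrow\pi_*(u^*\cE|_{mx_1})\longrightarrow0 .
\]
Here $K_1$ is pulled back from $Q$. Indeed its dual is the cone of $R\pi_*u^*\cE^\vee\to E_1^\vee$, and neither term changes when the bridge is contracted.

Filter the last term by order of vanishing. The graded pieces are the eigenbundles of $E$ at $x_1$, the one of age $\vartheta$ being tensored with the $(m\vartheta)$th power of the conormal line of the gerbe. The leading coefficient of $\delta$ at $x_1$ identifies the coarse cotangent line with $\C_\lambda$. So the Chern roots of that piece are shifted by $\vartheta\lambda$. The involution $\iota$ replaces $\vartheta>0$ by $1-\vartheta$, so the pieces with $\vartheta>0$ have total Euler class $(\iota\circ ev_1)^*\bc(\lambda)$. The piece with $\vartheta=0$ is the quotient $E_1$ of $V'$, and $a\cdot u^*s$ maps to $s_1$ in it. Multiplicativity of the localized Euler class gives the formula.

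The same computation applies to the trivial tail. There $K_1=0$ and $\cS(X)=IX$, and $\tev_{1*}(ev_{y_1}^*\bt\cap[IX])=\bt$.
\end{proof}

\section{The total space}

In this section we let $L^{E^\vee}$ act on $H^*_{\CR}(E^\vee,w)$ and express this action by a second twisted virtual class on $Q_Z$.

\subsection{Relative cohomology}

Put $w(\xi)=\xi(s(p(\xi)))$ for $\xi\in IE^\vee$, and $R=\{\operatorname{Re}w\le0\}$. Then $H^*_{\CR}(E^\vee,w)$ is the cohomology of $IE^\vee$ with support in $R$, or equivalently $H_*(R)$. Forgetting the support gives a map $\phi$ to $H^*_{\CR}(E^\vee)$. The zero section lies in $R$, so we may regard $i_*$ as a map to $H^*_{\CR}(E^\vee,w)$. The cohomology of compact type is $H^*_{\CR,\ct}(E^\vee)=\im(\phi\circ i_*)$, and the ambient cohomology is $H^*_{\CR,\amb}(Z)=\im(j^*)$.

Choose a Hermitian metric on $E$, linear in the first variable, and let $\bar s=\langle-,s\rangle$. This is a smooth section of $p$ with $w\circ\bar s=|s|^2$. Let $j_!\colon H^*(IZ)\to H^*(IX,IX\setminus IZ)$ be the Thom isomorphism. The first assertion below is an elementary case of dimensional reduction \cite[Appendix~A]{Dav}.

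\begin{lemma}\label{l:state}
The map $\Theta=p^*j_!\colon H^*_{\CR}(Z)\to H^*_{\CR}(E^\vee,w)$ is an isomorphism, with inverse $j_!^{-1}\bar s^*$. The isomorphism
\[
\tD:=(-1)^r\,\zeta\,\Theta^{-1}
\]
satisfies $\tD(i_*\alpha)=e^{\pi i\age_\nu(E)}j^*\alpha$ for $\alpha\in H^*(X_\nu)$.
\end{lemma}

\begin{proof}
Both $p$ and $\bar s$ are maps between the pairs $(IE^\vee,\{\operatorname{Re}w>0\})$ and $(IX,IX\setminus IZ)$. We have $p\bar s=\mathrm{id}$, and the linear homotopy from the identity to $\bar sp$ preserves $\{\operatorname{Re}w>0\}$. This proves the first assertion. The metric identifies $E_\nu$ with $E_\nu^\vee$ antilinearly, so
\[
\bar s^*i_*\alpha=\alpha\cup e(E_\nu^\vee,\bar s)=(-1)^{\rank E_\nu}j_!j^*\alpha .
\]
Now use \eqref{e:ages}.
\end{proof}

The last formula of the lemma is the one which characterizes the map $\tD$ of \cite{HS}.

\subsection{The fundamental solution}

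Put $Q=Q_{0,2+n}(X,\beta)$ and $Q^\vee=Q_{0,2+n}(E^\vee,\beta)$. The pairing of a section of $u^*\cE^\vee$ with $u^*s$ is a regular function on $C$, hence constant. Therefore $w\circ ev_1=w\circ ev_2$ on $Q^\vee$. For $\gamma\in H^*_{\CR}(E^\vee,w)$, the class $ev_1^*\gamma\cap[Q^\vee]^{\vir}$ lies in the homology of $ev_1^{-1}(R)=ev_2^{-1}(R)$. As $ev_2$ is proper, it can be pushed forward to $H_*(R)$.

The formula for $L^{E^\vee}(\bt,z)$ thus defines an operator on $H^*_{\CR}(E^\vee,w)$, and $\phi$ intertwines it with the usual one. The same holds for $M^{E^\vee}$, the quantum product and the connection. For related actions of curve counts on critical cohomology, see \cite{CZ}.

These operators preserve $\im(i_*)$. Indeed, $\im(i_*)$ is the image of the cohomology with support in the zero section. By weak concavity, a section of $u^*\cE^\vee$ which vanishes at $x_1$ also vanishes at $x_2$.

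Write $\bar s_2$ for the section $ev_2^*\bar s$ of $E_2^\vee$. By Lemma~\ref{l:concave}(2), a zero of $\partial\bar s_2$ gives a point of $Q^\vee$ with $w\circ ev_2=|s_2|^2$. If also $s_1=0$, then $w\circ ev_1=0$, and so $s_2=0$. This allows the next definition.

\begin{definition}
The \emph{$E^\vee$-twisted virtual class} is
\[
[Q]^{\vir}_{E^\vee}=e\big(E_1\oplus K_2^\vee,(s_1,\partial\bar s_2)\big)\cap[Q]^{\vir}\in H_*(Q_Z).
\]
\end{definition}

\begin{proposition}\label{p:total}
For $\alpha\in H^*_{\CR}(Z)$ and an even class $c$ on $Q$,
\[
\Theta^{-1}\tev_{2*}\big(c\,ev_1^*(\Theta\alpha)\cap[Q^\vee]^{\vir}\big)=\tev_{2*}\big(c\,ev_1^*\alpha\cap[Q]^{\vir}_{E^\vee}\big).
\]
\end{proposition}

\begin{proof}
Let $T=\tot(E_2^\vee)=Q\times_{\bar IX}\bar IE^\vee$, and let $[T]^{\vir}$ be the flat pullback of $[Q]^{\vir}$. The class $ev_1^*\Theta\alpha$ is the pullback of $ev_1^*j_!\alpha$ from $Q$. By Lemma~\ref{l:concave}(2), the pushforward on the left equals the pushforward along $T\to\bar IE^\vee$ of
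\[
c\;ev_1^*(j_!\alpha)\;e(K_2^\vee,\partial)\cap[T]^{\vir}.
\]
This class is supported over $w^{-1}(0)\subset R$.

Restriction to the section $\bar s$ commutes with this pushforward. To see this, translate the fibers of both vector bundles by $\bar s$; the claim becomes the compatibility of proper pushforward with the Gysin map of the zero section. The restriction of the displayed class to the section $\bar s_2$ of $T$ is
\[
c\;ev_1^*(j_!\alpha)\;e(K_2^\vee,\partial\bar s_2)\cap[Q]^{\vir}.
\]
Since $ev_1^*(j_!\alpha)=ev_1^*\alpha\cup e(E_1,s_1)$, the result follows from Lemma~\ref{l:state}.
\end{proof}

\section{Quantum Serre duality}

We now compare the two twisted virtual classes and deduce the dualities in genus zero and genus one. The section ends with the counterexamples.

\subsection{Cycle-valued statement}

The next theorem extends \cite[Theorem~6.2]{HS}. The use of a conjugate section is in the spirit of the analytic description of cosection localization in \cite{KL}.

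\begin{theorem}\label{t:cycle}
For $Q=Q_{0,2+n}(X,\beta)$ we have, in $H_*(Q_Z)$,
\[
(-1)^{\rank K_2}[Q]^{\vir}_{E^\vee}=[Q]^{\vir}_Z=B(0).
\]
\end{theorem}

\begin{proof}
The second equality is Theorem~\ref{t:lefschetz}(1). For the first, choose a Hermitian metric on $V$ and consider the sections
\[
\xi_t=(1-t)\,\partial\bar s_2+t\,\langle-,\sigma\rangle|_{K_2},\qquad0\le t\le1,
\]
of $K_2^\vee$. At a point where $s_1=0$, the vector $\sigma$ lies in $K_2$ by \eqref{e:V}, and
\[
\xi_t(\sigma)=(1-t)|s_2|^2+t|\sigma|^2 .
\]
So the zeros of $(s_1,\xi_t)$ lie in $Q_Z$ for all $t$, and we may compute $[Q]^{\vir}_{E^\vee}$ with $(s_1,\xi_1)$. This section is the image of $\sigma$ under the real-linear isomorphism
\[
V\longrightarrow E_1\oplus K_2^\vee,\qquad v\longmapsto\big(\res_{x_1}v,\ \langle-,v\rangle|_{K_2}\big).
\]
The isomorphism is complex linear on $K_2^\perp$ and antilinear on $K_2$. It changes the orientation by $(-1)^{\rank K_2}$.
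\end{proof}

\subsection{Quantum Serre duality in genus zero}

Using Definition~\ref{d:F}, put
\[
f(\bt,\lambda)=F(\zeta\bt,\lambda),\qquad f(\bt)=f(\bt,0),\qquad h(\bt)=\partial_\lambda f(\bt,\lambda)|_{\lambda=0}.
\]

\begin{theorem}\label{t:main}
Let $\cE^\vee$ be weakly concave. Then
\[
L^Z(f(\bt),z)\circ\tD=\tD\circ L^{E^\vee}(\bt,z)^\sharp
\]
on $H^*_{\CR}(E^\vee,w)$. The series $f$ is the only one vanishing at $q=\bt=0$ with this property.
\end{theorem}

\begin{proof}
Let $\gamma=\Theta\alpha$, and let $c$ be a monomial in $\psi_1$ and $\psi_2$. Restrict to the part of $Q$ where $\iota\circ ev_2$ maps to the sector $\nu$ and $x_1,y_1,\dots,y_n$ map to sectors $\nu_0,\nu_1,\dots,\nu_n$. Write $\zeta_\nu$ for the value of $\zeta$ on $X_\nu$. By \eqref{e:rank},
\begin{equation}\label{e:sign}
e^{\pi i\beta(\det\cE)}\,\zeta_\nu\,(-1)^{\rank K_2}=\zeta_{\nu_0}\zeta_{\nu_1}\cdots\zeta_{\nu_n}.
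\end{equation}
Proposition~\ref{p:total} and Theorem~\ref{t:cycle} now give
\begin{equation}\label{e:term}
e^{\pi i\beta(\det\cE)}\,\tD\,\tev_{2*}\big(c\,\bt^n\,ev_1^*\gamma\cap[Q^\vee]^{\vir}\big)
=\tev_{2*}\big(c\,(\zeta\bt)^n\,ev_1^*(\tD\gamma)\cap B(0)\big).
\end{equation}
Take $c=(-z-\psi_1)^{-1}$, multiply by $q^\beta/n!$ and sum. The left side becomes $\tD L^{E^\vee}(\bt,z)^\sharp\gamma-\tD\gamma$. Pair the right side with an arbitrary class in $H^*_{\CR}(Z)$ and apply Proposition~\ref{p:infinity}. The pairing on $H^*_{\CR}(Z)$ is nondegenerate, so the right side is $L^Z(f(\bt),z)\tD\gamma-\tD\gamma$.

For uniqueness, apply the coefficient of $z^{-1}$ to the class $i_*1$, which $\tD$ sends to $1$:
\begin{equation}\label{e:f}
M^Z(f(\bt))\,1=\tD\big(M^{E^\vee}(\bt)^\sharp\,i_*1\big).
\end{equation}
By the string equation in degree zero, the formal map $\bt'\mapsto M^Z(\bt')1$ is the identity modulo $q$. It is therefore invertible, and \eqref{e:f} determines $f$.
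\end{proof}

\begin{corollary}\label{c:main}\
\begin{enumerate}
\item The map $\tD$ identifies $(\nabla^{E^\vee})^\sharp$ with $f^*\nabla^Z$. Explicitly, for $\alpha\in H^*_{\CR}(E^\vee)$ and $\gamma\in H^*_{\CR}(E^\vee,w)$,
\[
\tD(\alpha\bullet_\bt^{E^\vee}\gamma)^\sharp=(\partial_\alpha f)\bullet^Z_{f(\bt)}\tD\gamma .
\]
\item The operator $L^Z(f(\bt),z)$ preserves $H^*_{\CR,\amb}(Z)$ and $\ker j_*$. Theorem~\ref{t:main} descends along the isomorphism
\[
H^*_{\CR,\ct}(E^\vee)\cong H^*_{\CR,\amb}(Z)\big/\big(H^*_{\CR,\amb}(Z)\cap\ker j_*\big)
\]
induced by $\tD$.
\item For $\gamma_1,\gamma_2\in\im(i_*)$,
\[
\langle\!\langle\tD(\gamma_1)\psi^{a_1},\tD(\gamma_2)\psi^{a_2}\rangle\!\rangle_0^Z(f(\bt))=(-1)^r\langle\!\langle\gamma_1\psi^{a_1},\gamma_2\psi^{a_2}\rangle\!\rangle_0^{E^\vee}(\bt)^\sharp .
\]
\item For $\varepsilon=\infty$ we have $f(\bt)=\tD\big(M^{E^\vee}(\bt)^\sharp\,i_*1\big)$, and this class is ambient.
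\end{enumerate}
\end{corollary}

\begin{proof}
For (1), differentiate the coefficient of $z^{-1}$ in Theorem~\ref{t:main}. For (2), recall that $L^{E^\vee}$ preserves $\im(i_*)$ and $\ker\phi$. By Lemma~\ref{l:state} and the identity $\phi\Theta=p^*j_*$, the map $\tD$ sends these subspaces to $\im(j^*)$ and $\ker j_*$.

For (3), Lemma~\ref{l:state} gives
\[
\langle\tD\Theta\alpha,\tD i_*\alpha'\rangle^Z=(-1)^r\langle\alpha,j^*\alpha'\rangle^Z=(-1)^r\langle\phi\Theta\alpha,i_*\alpha'\rangle^{E^\vee},
\]
where in the last term $i_*\alpha'$ is taken with compact support. Pair \eqref{e:term} with $\tD\gamma_2$ and sum. Part (4) follows from \eqref{e:f}, the string equation, and the invariance of $\im(i_*)$.
\end{proof}

\begin{remark}\label{r:HS}
Let $\varepsilon=0+$. There are no stable genus-zero curves with one marking, so $f(\boldsymbol 0)=\boldsymbol 0$. At $\bt=\boldsymbol 0$ only two-pointed quasimaps occur, and they have no rational tails. The proof then uses weak concavity only for two-pointed quasimaps, which is equivalent to the weak convexity assumed in \cite{HS}, by \cite[Theorem~3.16]{HS}. If the ambient pairing is nondegenerate, then $H^*_{\CR,\amb}(Z)\cap\ker j_*=0$. Parts (2) and (3) of Corollary~\ref{c:main} thus recover \cite[Theorems~6.8 and~6.9]{HS}.
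\end{remark}

\begin{theorem}\label{t:J}
Let $\cE^\vee$ be weakly concave. Then
\[
J^Z(f(\bt,\lambda),\lambda)=j^*\big(\bc(\lambda)\,\zeta\,J_\lambda^{E^\vee}(\bt,\lambda)^\sharp\big),
\]
and this identity determines $f(\bt,\lambda)$.
\end{theorem}

\begin{proof}
Multiply Theorem~\ref{t:lefschetz}(3) by $q^\beta(\zeta\bt)^n/(n!\,(\lambda-\psi_1))$, apply $\tev_{1*}$, and sum over the stable range. Add $\lambda+j^*(\bc(\lambda)\zeta\bt)$ to both sides. By Definition~\ref{d:F} and Proposition~\ref{p:infinity}, the left side is $J^Z(f(\bt,\lambda),\lambda)$. The right side is the restriction to $IZ$ of
\[
\bc(\lambda)\Big(\lambda+\zeta\bt+\sum_{n,\beta}\frac{q^\beta}{n!}\,\tev_{1*}\Big(\frac{(\zeta\bt)^n\,e(K_1\otimes\C_\lambda)}{\lambda-\psi_1}\cap[Q_{0,1+n}(X,\beta)]^{\vir}\Big)\Big).
\]
By Lemma~\ref{l:concave}(2), the series $J_\lambda^{E^\vee}$ is computed on $Q_{0,1+n}(X,\beta)$ with the class $e(K_1^\vee\otimes\C_{-\lambda})=(-1)^{\rank K_1}e(K_1\otimes\C_\lambda)$. Using \eqref{e:rank} as in \eqref{e:sign}, we see that the bracket equals $\zeta J_\lambda^{E^\vee}(\bt,\lambda)^\sharp$.

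Every term of $J^Z(\bt',\lambda)-\lambda-\bt'$ has positive degree in $q$ or is at least quadratic in $\bt'$. So the identity can be solved for $f(\bt,\lambda)$ order by order.
\end{proof}

\subsection{Quantum Serre duality in genus one}

Write $\str$ for the supertrace on $H^*_{\CR}(Z)$ or on $H^*_{\CR}(E^\vee)$.

\begin{theorem}\label{t:one}
Let $\cE^\vee$ be weakly concave and let $\beta$ satisfy \eqref{e:g1}. Then $q^\beta$ has the same coefficient in
\[
\cF_1^Z(f(\bt))-\frac1{24}\str\big(h(\bt)\bullet^Z_{f(\bt)}\big)
\quad\text{and}\quad
\Big(\cF_1^{E^\vee}(\bt)-\frac1{24}\,\partial_\lambda\str M_\lambda^{E^\vee}(\bt)\big|_{\lambda=0}\Big)^\sharp .
\]
\end{theorem}

\begin{proof}
Let $\ell=c_1(\Lambda)$ be the Hodge class. Recall that $\ell^2=0$, and that $24\ell$ is the class of the map which glues the two markings of a genus-zero curve. By (V2) and (V3), the genus-one potential with $\ell$ inserted is therefore $\frac1{24}\str M$. This is the usual genus reduction formula. It holds for $Z$ and for the equivariant theory of $E^\vee$.

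By \eqref{e:g1} we have $Q_{1,n}(E^\vee,\beta)=Q$, with equivariant virtual class
\[
G(\lambda)=e(R^1\pi_*u^*\cE^\vee\otimes\C_{-\lambda})\cap[Q]^{\vir}.
\]
This bundle is dual to the one in Theorem~\ref{t:lefschetz}(2). Where the markings map to sectors $\nu_j$, its rank is $\beta(\det\cE)+\sum\age_{\nu_j}(E^\vee)$. Theorem~\ref{t:lefschetz}(2) is an identity in $H_*(Q)[\lambda]$, so we may substitute $\lambda=-\ell$. The term involving $[\cS]^{\vir}$ disappears, and we get
\[
\zeta_{\nu_1}\cdots\zeta_{\nu_n}\big(B(0)-\ell\cap B'(0)\big)=e^{\pi i\beta(\det\cE)}\big(G(0)-\ell\cap G'(0)\big).
\]
Integrate $\bt^n/n!$ and sum over $n$. The right side gives the coefficient of $q^\beta$ in the second series of the statement. By Proposition~\ref{p:infinity}, the left side gives the coefficient of $q^\beta$ in
\[
\cF_1^Z(f(\bt))-\frac1{24}\,\partial_\lambda\str M^Z(f(\bt,\lambda))\big|_{\lambda=0}.
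\]
By the chain rule this is the first series.
\end{proof}

\begin{example}
Let $Z$ be a plane cubic, with $\varepsilon=\infty$ and $\bt=\boldsymbol 0$, and let $H$ be the class of a line. Modulo $q^2$ one has $f=9qH$, $\cF_1^{E^\vee}=q/4$ and $\str M_\lambda^{E^\vee}=-21\lambda q$. The supertrace on $Z$ vanishes because $\chi(Z)=0$. The two coefficients of $q$ are $-\frac1{24}\int_Z9H$ and $-(\frac14+\frac{21}{24})$. Both equal $-\frac98$.
\end{example}

\subsection{Limits of the duality}\label{s:sharp}

We take $\varepsilon=\infty$. Without weak concavity, one could try to define $L^{E^\vee}$ as the non-equivariant limit of $L_\lambda^{E^\vee}$. The duality can fail even when this limit exists.

\begin{example}\label{x:K3}
Let $Z\cong\CP^1$ be a smooth rational curve on a projective K3 surface $X$, and let $E=\cO_X(Z)$. All of $H^*(Z)$ is ambient, and $\tD$ identifies it with the cohomology of compact type of $E^\vee$. The virtual classes of $X$ vanish for $\beta\neq0$. By localization, $L_\lambda^{E^\vee}(\bt,z)$ is multiplication by $e^{-\bt/z}$, independently of $\lambda$. Its conjugate by $\tD$ preserves $H^2(Z)$. On the other hand, for any $\bt'$ the component of $M^Z(\bt')[\mathrm{pt}]$ in $H^0(Z)$ is $q^{[Z]}\exp\int_Z\bt'$, which is nonzero. So no change of variables identifies the two fundamental solutions.
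\end{example}

One could also ask for Corollary~\ref{c:main}(3) in genus $g$ with $k$ insertions. For a variety $X$, the virtual dimension for $E^\vee$ exceeds that for $Z$ by $2r(1-g)$, while $\tD$ lowers complex degrees by $r$. The two dimension constraints thus differ by $r(2g-2+k)$. This obstruction is realized whenever $2g-2+k>0$.

\begin{example}
Suppose $2g-2+k>0$ and $k\geq1$. Let $X=\CP^1$ and $E=\cO(1)$, so that $Z$ is a point. Insert $i_*1$ at every marking and $\psi^{3g-3+k}$ at the first. At $q=\bt=0$ the invariant of $Z$ is $\int_{\overline{\mathcal M}_{g,k}}\psi_1^{3g-3+k}=1/(24^gg!)$. The invariant of $E^\vee$ is zero by dimension.

Suppose $k=0$ and $g\ge2$. Let $Z\subset\CP^4$ be a quintic threefold. For any $\bt'$ vanishing at $q=0$, the coefficient of $q$ in $\langle\!\langle\ \rangle\!\rangle_g^Z(\bt')$ is the contribution of the lines, which is $2875\,|B_{2g}|/(2g\,(2g-2)!)\neq0$ by \cite{FP}; here $B_{2g}$ is a Bernoulli number. The unpointed moduli spaces of $E^\vee$ have virtual dimension $2-2g<0$, so its invariants vanish.
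\end{example}

\end{document}
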